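\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ave}{ave}
\DeclareMathOperator{\aco}{aco}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Super weak compactness and graphs]{Super weak compactness and graphs,\\ without renorming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{super weakly compact sets, ultrapowers, binary trees, diamond graphs, Laakso graphs}
\subjclass[2020]{46B20, 46B80, 46B85}

\begin{abstract}
Lancien and Raja characterized the relatively super weakly compact subsets of a Banach space by the non embeddability of binary trees, of diamond graphs, of Laakso graphs, and of the infinite binary tree. We give a short proof of these characterizations which starts from the definition and uses only classical facts on weak compactness and martingales. It needs no uniformly convex renorming, no basic sequence and no finite dimensional decomposition.
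\end{abstract}

\maketitle

\section{Background}

Super weak compactness is to subsets of a Banach space what super-reflexivity is to the space itself. It goes back to Beauzamy's work on operators \cite{Be} and was developed for sets in \cite{Ra,CCWZ}. Throughout, $X$ is a real Banach space with closed unit ball $B_X$. If $\U$ is a free ultrafilter, $X^\U$ denotes the corresponding ultrapower, which contains $X$ as the classes of the constant families. For $L\subset X$ bounded, $L^\U$ consists of the classes of the families with all their terms in $L$.

\begin{defi}
A bounded set $L\subset X$ is \emph{relatively super weakly compact} (relatively SWC) if, whatever the free ultrafilter $\U$, the set $L^\U$ is relatively weakly compact in $X^\U$.
\end{defi}

Bourgain \cite{Bo} proved that $X$ fails to be super-reflexive exactly when the finite binary trees embed into $X$ with bounded distortion. The same holds for the infinite binary tree, by Baudier \cite{Ba}, and for the diamond graphs and the Laakso graphs, by Johnson and Schechtman \cite{JS}. Causey and Dilworth \cite{CD} extended the four results to operators. Lancien and Raja \cite[Theorems 5.1 and 5.4]{LR} then obtained them for an arbitrary bounded set $L$, the Lipschitz condition being now that all difference quotients lie in the closed absolutely convex hull $\overline{\aco}(L)$. Their results are Theorems \ref{main} and \ref{infinite} below, and our purpose is to give them a simpler proof.

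The known proof has several layers. Tu's theorem \cite{Tu} on convex hulls reduces the problem to an operator. Non embeddability is then derived from Beauzamy's version \cite{Be} of Enflo's renorming theorem, through the self-improvement arguments of \cite{JS} and of Kloeckner \cite{Kl}. The embeddings are built on James sequences. For the infinite tree, these have to be found in every finite codimensional subspace and organized into a finite dimensional decomposition; the pieces are then glued barycentrically in \cite{LR}, or added up in \cite{CD}.

We assume none of these results, and we shorten the route in three places. First, the fork argument for trees does not need a uniformly convex norm: it directly produces iterated averages of separated points, which weak compactness forbids. Ostrovskii had used diamonds and Laakso graphs in this way \cite{O1,O2} (see also \cite{BLP}), and one obstruction now serves the three families. Second, the diamond and Laakso embeddings come from a single induction. Third, the infinite tree only requires James sequences \emph{modulo} a finite dimensional subspace, and these cost no more than the usual ones. For convex hulls we include the separation argument of Grelier and Raja \cite{GR}, which takes a few lines in the case we need.

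Besides the Hahn--Banach and Banach--Alaoglu theorems, we use the following textbook facts (see \cite{FHHMZ,DU}).
\begin{itemize}
\item (Krein) In a Banach space, the closed absolutely convex hull of a relatively weakly compact set is weakly compact.
\item (Pettis) A weakly measurable function with values in a separable Banach space is strongly measurable.
\item A uniformly bounded real martingale converges almost surely. If $M$ is Bochner integrable and $(\mathcal F_k)$ is a filtration generating the underlying $\sigma$-algebra, then $\E(M|\mathcal F_k)\to M$ in $L^1$.
\end{itemize}

The paper is arranged as follows. Section \ref{averages} extracts from super weak compactness the obstruction just mentioned. Section \ref{james} extracts from its failure the vectors needed for the embeddings. In section \ref{graphs} both are applied to the graphs.

\section{Convex hulls and iterated averages}\label{averages}

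We begin with Tu's theorem \cite{Tu}. The proof is the qualitative case of that of \cite[Theorem 6.7]{GR}.

\begin{lema}\label{hull}
Let $L\subset X$ be nonempty and relatively SWC, let $K=\overline{\aco}(L)$ and let $\U$ be a free ultrafilter on $\N$. Then $K^\U$ is relatively weakly compact.
\end{lema}

\begin{proof}
By Krein's theorem, $C=\overline{\aco}(L^\U)$ is weakly compact. We show that $K^\U\subset C$. A bounded sequence $\varphi=(\varphi_n)$ in $X^*$ acts on $X^\U$ by $\varphi((x_n))=\lim_\U\varphi_n(x_n)$. These functionals form a linear space $\Phi$ which separates the points of $X^\U$. Hence $C$ is compact, and so closed, for the Hausdorff topology $\sigma(X^\U,\Phi)$.

Let $x=(x_n)$ with $x_n\in K$, and let $\varphi\in\Phi$. As $\sup_K\varphi_n=\sup_L|\varphi_n|$, there are $y_n\in L$ with $\varphi_n(x_n)\le|\varphi_n(y_n)|+1/n$. Thus $\varphi(x)\le|\varphi((y_n))|\le\sup_C\varphi$. No element of $\Phi$ separates $x$ from $C$, so $x\in C$ by the Hahn--Banach theorem.
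\end{proof}

Given a convex set $K$ and $\theta>0$, we define subsets of $K$ by $K_0=K$ and
\begin{equation}\label{Kn}
K_{n+1}=\Big\{\frac{x_1+\dots+x_8}{8}:\ x_1,\dots,x_8\in K_n,\ \|x_1-x_2\|\ge\theta\Big\}.
\end{equation}
Repetitions among the $x_i$ are allowed. This is a variant of the finite tree property, with eight points instead of two in order to accommodate the Laakso graphs. The next proof is the classical one of martingale convergence in weakly compact sets.

\begin{prop}\label{obstruction}
Let $L\subset X$ be nonempty and relatively SWC, and let $K=\overline{\aco}(L)$. For every $\theta>0$ there is $n$ such that $K_n=\emptyset$.
\end{prop}

\begin{proof}
Suppose that no $K_n$ is empty. Unfolding \eqref{Kn} from a point of $K_n$ gives points $x^n_s\in K$, indexed by the words $s$ of length $|s|\le n$ in the letters $1,\dots,8$, such that for $|s|<n$
\[
x^n_s=\frac18\sum_{i=1}^8x^n_{si}\qquad\text{and}\qquad\|x^n_{s1}-x^n_{s2}\|\ge\theta .
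\]
Put $x^n_s=0$ for $|s|>n$ and fix a free ultrafilter $\U$ on $\N$. The points $u_s=(x^n_s)_n\in K^\U$ satisfy the same two relations for all words $s$. Equip $\{1,\dots,8\}^\N$ with the uniform product probability and its natural filtration $(\mathcal F_k)$. Then $M_k(\omega)=u_{\omega_1\dots\omega_k}$ is a martingale and, since $\|u_{s1}-u_s\|+\|u_{s2}-u_s\|\ge\theta$,
\begin{equation}\label{diverge}
\E\|M_{k+1}-M_k\|\ge\theta/8\qquad\text{for all }k.
\end{equation}

By Lemma \ref{hull}, the $M_k$ take their values in a weakly compact subset of the separable space $Y=\overline{\operatorname{span}}\{u_s\}$. Choose countably many $\varphi\in Y^*$ which separate the points of $Y$. For almost every $\omega$, all the real sequences $\varphi(M_k(\omega))$ converge. Then $(M_k(\omega))$ has a single weak cluster point $M(\omega)$, and so converges weakly to it. The function $M$ is bounded and, by Pettis' theorem, strongly measurable. Dominated convergence gives $\int_A\varphi(M)=\int_A\varphi(M_k)$ for $A\in\mathcal F_k$ and $\varphi\in Y^*$, that is, $M_k=\E(M|\mathcal F_k)$. Hence $M_k\to M$ in $L^1(Y)$, which contradicts \eqref{diverge}.
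\end{proof}

\section{James sequences modulo a finite dimensional subspace}\label{james}

For $a\in\R^m$ we write
\[
\|a\|_*=\max_{1\le p\le q\le m}|a_p+\dots+a_q| .
\]
This is a form of the summing norm, whose role in embedding problems is discussed in \cite{OR}. We now carry out James' triangular construction \cite{Ja}, with functionals that also annihilate a given subspace. No convexity is required.

\begin{prop}\label{sequences}
Let $L\subset X$ be bounded and not relatively SWC. There is $\theta>0$ such that, for every finite dimensional subspace $F\subset X$ and every $m\ge1$, some $x_1,\dots,x_m\in L$ satisfy
\[
\dist\Big(\sum_{i=1}^ma_ix_i,\,F\Big)\ge\theta\|a\|_*\qquad\text{for all }a\in\{-1,0,1\}^m .
\]
\end{prop}

\begin{proof}
Take $\U$ such that $L^\U$ is not relatively weakly compact in $E=X^\U$. The weak$^*$ closure of $L^\U$ in $E^{**}$ then contains a point $\xi\notin E$. Fix $\theta$ with $0<4\theta<\dist(\xi,E)$. If $H\subset E$ is a finite dimensional subspace, then $H^{\perp\perp}=H$, so the restriction of $\xi$ to $H^\perp$ has norm $\dist(\xi,H)>4\theta$. Given $F$ and $m$, we may therefore choose in turn, for $k=1,\dots,m$:
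\begin{itemize}
\item $\varphi_k\in B_{E^*}$, vanishing on $F$ and on $u_1,\dots,u_{k-1}$, with $\xi(\varphi_k)=4\theta$;
\item $u_k\in L^\U$ with $|\varphi_j(u_k)-4\theta|<\theta/m$ for all $j\le k$.
\end{itemize}
Put $\varphi_{m+1}=0$. Let $a\in\{-1,0,1\}^m$ be nonzero, so that $\|a\|_*\ge1$, and let $[p,q]$ be an interval on which $\|a\|_*$ is attained. The functional $\psi=\varphi_p-\varphi_{q+1}$ has norm at most $2$, vanishes on $F$, and satisfies $|\psi(u_i)-4\theta\mathbf 1_{[p,q]}(i)|<2\theta/m$ for every $i$. Hence
\begin{equation}\label{strict}
\dist\Big(\sum a_iu_i,F\Big)\ge\frac12\Big|\sum a_i\psi(u_i)\Big|>2\theta\|a\|_*-\theta\ge\theta\|a\|_* .
\end{equation}

Finally, $\dist(z,F)\le\lim_\U\dist(z_j,F)$ for every $z=(z_j)\in E$, because points of $F$ nearest to the $z_j$ form a bounded family and so converge along $\U$ in $F$. Represent each $u_i$ by a family in $L$. The finitely many strict inequalities \eqref{strict} then hold at a common coordinate $j$, and we let $x_i$ be the $j$-th term of $u_i$.
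\end{proof}

\section{Embeddings of trees, diamond graphs and Laakso graphs}\label{graphs}

Every graph carries its shortest path metric $d$, with edges of length one. The binary tree $T_N$ consists of the $0$--$1$ words of length at most $N$, each word being joined to its children, and $T_\infty=\bigcup_NT_N$. We write $s\preceq t$ when $t$ extends $s$, and $s\prec t$ if moreover $s\ne t$. In the lexicographic order, where a word precedes its extensions, each set $\{r:r\succeq w\}$ is an interval.

The other graphs have two \emph{poles}, a bottom and a top. Call \emph{bipolar} any graph obtained from a single edge by the following two operations.
\begin{itemize}
\item $G\cdot H$ is formed by identifying the top of $G$ with the bottom of $H$.
\item $\Diamond G$ is formed from two copies of $G\cdot G$, its left and right \emph{sides}, by identifying their bottoms and identifying their tops.
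\end{itemize}
The diamond graphs $D_n$ and the Laakso graphs $\Lambda_n$ start from a single edge $D_0=\Lambda_0$ and are given by
\[
D_{n+1}=\Diamond D_n,\qquad\Lambda_{n+1}=\Lambda_n\cdot(\Diamond\Lambda_n)\cdot\Lambda_n .
\]
By induction, a bipolar graph has a height function $h$, going from $0$ at the bottom to some $m$ at the top, which changes by one along each edge, and every vertex lies on an ascending path between the poles. We call $m$ the \emph{height} of the graph. Each copy used in the above operations meets the rest of the graph only at its own poles, and no path between them is shorter than an ascending one. So these copies sit isometrically. Also, if $G$ has height $m$, the junction vertices of the two sides of $\Diamond G$ are at distance $2m$, since any path between them visits a pole.

The next lemma uses the coding by $0$--$1$ vectors of \cite{JS}; see \cite{Sw} for codings of more general graphs.

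\begin{lema}\label{code}
Let $G$ be a bipolar graph of height $m$, or let $G=T_N$ and $m=|T_N|$. There is a map $c:G\to\{0,1\}^m$ such that each ascending edge changes one coordinate from $0$ to $1$, leaving the others fixed, and
\begin{equation}\label{half}
\|c(u)-c(v)\|_*\ge\tfrac12d(u,v)\qquad\text{for all }u,v\in G.
\end{equation}
\end{lema}

\begin{proof}
For $T_N$, we index the coordinates by $T_N$ in lexicographic order and, as in \cite{Bo}, let $c(s)$ be the indicator of $\{r:\emptyset\prec r\preceq s\}$. Let $s\ne t$ with $|s|\le|t|$, let $b$ be their last common ancestor and let $w$ be the child of $b$ with $w\preceq t$. The coordinates of $c(t)-c(s)$ on the interval $\{r:r\succeq w\}$ add up to $|t|-|b|\ge d(s,t)/2$.

For bipolar graphs we argue by induction, sending the poles to the constant vectors $\mathbf 0$ and $\mathbf 1$. Thus $c(v)$ will have $h(v)$ ones. The single edge is trivial. In $G\cdot H$, code $G$ by $(c_G,\mathbf 0)$ and $H$ by $(\mathbf 1,c_H)$. In $\Diamond G$, code the lower and upper copies of $G$ by
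\[
(c_G,\mathbf 0),\ (\mathbf 1,c_G)\ \text{ on the left side},\qquad
(\mathbf 0,c_G),\ (c_G,\mathbf 1)\ \text{ on the right side}.
\]
These formulas agree at shared vertices, and the condition on edges is inherited. So is \eqref{half} when $u$ and $v$ lie in one copy. If $u$ and $v$ lie on one ascending path, the sum of all the coordinates gives $\|c(u)-c(v)\|_*\ge|h(u)-h(v)|=d(u,v)$.

There remains the case where $u$ is on the left side of $\Diamond G$ and $v$ is on the right. Let $k$ be the height of $G$, $\alpha=h(u)$ and $\beta=h(v)$. Exchanging the two halves of the coordinates exchanges the sides, so we may assume $\alpha\le\beta$. The last $k$ coordinates of $c(v)-c(u)$ add up to
\[
\min\{\beta,k\}-\max\{\alpha-k,0\}=\min\{\beta,\ k,\ 2k-\alpha\}.
\]
Going through one pole or the other, $d(u,v)\le\min\{\alpha+\beta,\,4k-\alpha-\beta\}$. This minimum is at most each of $2\beta$, $2k$ and $2(2k-\alpha)$, which proves \eqref{half}.
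\end{proof}

We use the terminology of \cite{LR}. A map $f$ from a graph into $X$ is \emph{$\theta$-separated} if $\|f(u)-f(v)\|\ge\theta\,d(u,v)$ for all $u,v$, and
\[
\ave(f)=\Big\{\frac{f(u)-f(v)}{d(u,v)}:u\ne v\Big\}.
\]
If the increments of $f$ along the edges lie in $L\cup(-L)$, then summing along geodesics shows that $\ave(f)\subset\aco(L)$.

\begin{theo}\label{main}
Let $L$ be a nonempty bounded subset of $X$, let $K=\overline{\aco}(L)$, and let $(G_N)$ be one of the sequences $(T_N)$, $(D_N)$, $(\Lambda_N)$. The following are equivalent:
\begin{itemize}
\item[(i)] $L$ is not relatively SWC;
\item[(ii)] for some $\theta>0$, every $G_N$ admits a $\theta$-separated map $f:G_N\to X$ with $\ave(f)\subset K$.
\end{itemize}
\end{theo}

\begin{proof}
(i)$\Rightarrow$(ii). Take $c:G_N\to\{0,1\}^m$ from Lemma \ref{code}, and $\theta$ and $x_1,\dots,x_m\in L$ from Proposition \ref{sequences} with $F=\{0\}$. The map $f(v)=\sum_ic(v)_i\,x_i$ is $\theta/2$-separated, and its increments along ascending edges belong to $L$.

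\smallskip
(ii)$\Rightarrow$(i). Define $K_n$ by \eqref{Kn}, with the constant $\theta$ of (ii). By Proposition \ref{obstruction}, it is enough to find a point in each $K_n$.

\emph{Trees.} Let $f:T_N\to X$ be as in (ii). We claim that if $|s|+2^n\le N$ and $w$ is a child of $s$, then there is $t\succeq w$ with
\[
|t|=|s|+2^n\qquad\text{and}\qquad 2^{-n}(f(t)-f(s))\in K_n .
\]
For $n=0$, take $t=w$. Suppose the claim true for $n$, and let $|s|+2^{n+1}\le N$. Apply it to $s$ and $w$ to get $t$, and then to $t$ and each of its two children to get $t_0$ and $t_1$. The vectors
\[
x=2^{-n}(f(t)-f(s)),\qquad y_i=2^{-n}(f(t_i)-f(t))\quad(i=0,1)
\]
lie in $K_n$. Since $d(t_0,t_1)=2^{n+1}$, we have $\|y_0-y_1\|\ge2\theta$, so $\|x-y_i\|\ge\theta$ for some $i$. For this $i$,
\[
2^{-n-1}(f(t_i)-f(s))=\frac{4x+4y_i}{8}\in K_{n+1}.
\]
The claim follows, and $N=2^n$, $s=\emptyset$ gives $K_n\ne\emptyset$.

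\emph{Diamond and Laakso graphs.} For a map $f$ on a bipolar graph of height $m$, call $(f(\mathrm{top})-f(\mathrm{bottom}))/m$ its \emph{slope}. We claim that a map as in (ii) on $D_n$ or $\Lambda_n$ has its slope in $K_n$. This is clear for $n=0$. Both $D_{n+1}$ and $\Lambda_{n+1}$ contain a graph $\Diamond G$, where $G$ is $D_n$ or $\Lambda_n$. Let $y,y'$ be the slopes of $f$ on the lower and upper copies of $G$ on the left side, and $z,z'$ those on the right. In the Laakso case, let $x,x'$ be the slopes on the two remaining copies. All these vectors lie in $K_n$ by the induction hypothesis. If $m$ is the height of $G$, then $m(y-z)$ is the increment of $f$ between the two junction vertices, so $\|y-z\|\ge2\theta$. As $y+y'=z+z'$, the slopes of $f$ on $D_{n+1}$ and on $\Lambda_{n+1}$ are respectively
\[
\frac{2(y+z+y'+z')}{8}\qquad\text{and}\qquad\frac{y+z+y'+z'+2x+2x'}{8},
\]
which belong to $K_{n+1}$.
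\end{proof}

\begin{rema}
The fork $s,t,t_0,t_1$ is that of Matou\v sek \cite{Ma} and Kloeckner \cite{Kl}, and our induction for trees has the same shape as the one in \cite{CD}. In those proofs each step decreases a uniformly convex norm. Here it raises the index of $K_n$, so that such a norm never has to be constructed.
\end{rema}

We end with the infinite tree. As in \cite{CD}, we cut it into layers of doubling thickness. However, we do not ask for projections onto the layers: each one is only kept away from the span of the previous ones.

\begin{theo}\label{infinite}
Let $L$ be a nonempty bounded subset of $X$. Then $L$ fails to be relatively SWC if and only if, for some $\eta>0$, there is an $\eta$-separated map $f:T_\infty\to X$ with $\ave(f)\subset\overline{\aco}(L)$.
\end{theo}

\begin{proof}
If $f$ exists, restrict it to the $T_N$ and apply Theorem \ref{main}. Conversely, suppose that $L$ is not relatively SWC. After scaling, $L\subset B_X$, so the constant of Proposition \ref{sequences} satisfies $\theta\le1$. For $n\ge0$, order the layer $S_n=\{r:2^n\le|r|<2^{n+1}\}$ lexicographically. Choose $(x_r)_{r\in S_n}$ in $L$ recursively by that proposition, with $F$ the span of the vectors chosen for the previous layers. Define
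\[
f(s)=\sum_{\emptyset\prec r\preceq s}x_r ,
\]
so that $\ave(f)\subset\aco(L)$.

Let $s\ne t$ with $|s|\le|t|$ and $t\in S_n$. Let $b$ be the last common ancestor of $s$ and $t$, and $w$ the child of $b$ with $w\preceq t$. Write $f(t)-f(s)=z_0+\dots+z_n$, where $z_j$ collects the terms indexed by $S_j$. Let $p_j$ be the number of vertices of $S_j$ on the branch $\{r:b\prec r\preceq t\}$, and put $p_{-1}=0$. The coefficients of $z_j$ on the interval $\{r\in S_j:r\succeq w\}$ add up to $p_j$, whence
\[
\|z_0+\dots+z_j\|\ge\theta p_j .
\]
Moreover $\|z_n\|\le2p_n$, because $|s|\le|t|$. So $\Delta=\|f(t)-f(s)\|$ satisfies
\[
\Delta\ge\theta p_n\qquad\text{and}\qquad\Delta\ge\theta p_{n-1}-2p_n ,
\]
and therefore $\theta^2(p_n+p_{n-1})\le\Delta+3\Delta$. Now the branch either lies within the last two layers, or has a vertex at each level from $2^{n-1}$ to $|t|\ge2^n$. In both cases $p_n+p_{n-1}\ge(|t|-|b|)/2\ge d(s,t)/4$. Thus $f$ is $\theta^2/16$-separated.
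\end{proof}

\begin{rema}
In all our embeddings, the increments along ascending edges lie in $L$ itself. If $L=A(B_Z)$ for an operator $A:Z\to X$, lifting the vectors $x_i$ to $B_Z$ writes the embedding as $A\circ g$ with $g$ a $1$-Lipschitz map into $Z$. So the theorem of \cite{CD} is recovered as well, and for $L=B_X$ so are the characterizations of super-reflexivity in \cite{Bo,Ba,JS}.
\end{rema}

\end{document}
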